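\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pa}{\partial}
\newcommand{\lda}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Supercritical integral flows]{Universal self-similar blow-up for supercritical integral flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

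\begin{abstract}
We study the flow $\pa_tu^m=\K_{g_0}(u)$ for kernels with the singularity of the Green's function of the conformal Laplacian, in the whole Hardy-Littlewood-Sobolev supercritical range $0<m<\frac{n-2}{n+2}$. The blow-up behavior in this range was left open by Xiong. We find a unique self-similar profile of the second kind. On every closed manifold it describes the blow-up for a set of initial data that is open in $C^0$ and dense in the energy space. On the sphere it attracts every nonconstant symmetric decreasing solution. A second critical exponent separates blow-up at a single point from blow-up everywhere.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}
Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge3$ whose conformal Laplacian $-L_{g_0}$ is positive. The $H^1$ gradient flow associated with the equation $-L_{g_0}w=w^p$ is
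\[
\pa_tw=(-L_{g_0})^{-1}(w^p)-w .
\]
Flows of this kind are a basic deformation tool in critical point theory, as in Bahri-Coron \cite{BC}. Gursky-Malchiodi \cite{GM} used a fourth order version to find metrics of constant $Q$ curvature.

After a change of variables, these flows belong to the family
\be\label{eq:IP}
\pa_tu^m=\K_{g_0}(u):=\int_MK_0(\cdot,Y)u(Y)\,\ud vol_{g_0}(Y),\qquad u(\cdot,0)=u_0\ge0,
\ee
introduced by Xiong \cite{X}. Here $K_0$ is comparable to $d_{g_0}^{2\sigma-n}$ and $0<\sigma<n/2$. For $m<1$, every nonzero solution blows up at a finite time $T^*$. In the subcritical regime $\frac{n-2\sigma}{n+2\sigma}<m<1$, Xiong proved that $(T^*-t)^{\frac1{1-m}}u$ converges uniformly to a positive function, so the blow-up is asymptotically separable. The critical exponent gives the dual Yamabe flow, for which he proved concentration-compactness, and convergence on the sphere. Gong-Lee-Wei \cite{GLW} have since proved convergence of the critical Gursky-Malchiodi flow for arbitrary initial energy.

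For $0<m<\frac{n-2\sigma}{n+2\sigma}$, the nature of the blow-up is left open in \cite{X}, and we know of no later result on it. The functional behind the flow is then unbounded, and dimensional analysis does not determine a rate.

The closest known phenomenon occurs for the fast diffusion equation. There King \cite{K} and Peletier-Zhang \cite{PZ} found radial self-similar solutions of the second kind, in the sense of \cite{Ba}. Galaktionov-Peletier \cite{GP} showed that they describe the extinction of radial solutions. See Jin-Xiong \cite{JX} for the critical case in bounded domains. The radial theory of that equation has a phase plane and a zero number at its disposal. For \eqref{eq:IP} the profile equation is of third order, its linearization is not self-adjoint, and the flow is nonlocal and does not smooth.

In this paper we treat the conformal Laplacian order $\sigma=1$, in every dimension and for every supercritical $m$.

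\subsection{The setting and main theorems}
Write $d=d_{g_0}$. We assume that $K_0$ is continuous off the diagonal and that, for some $\Lambda\ge1$ and $\gamma_0\in(0,1]$,
\be\label{eq:K}
\Lambda^{-1}d^{2-n}\le K_0\le\Lambda d^{2-n},\qquad |K_0-c_nd^{2-n}|\le\Lambda d^{2-n+\gamma_0},
\ee
where $c_n^{-1}=(n-2)|\mathbb S^{n-1}|$. The Green's function of any coercive operator $-\Delta_{g_0}+V$ with smooth $V$ is an example. Throughout,
\[
0<m<\frac{n-2}{n+2},\qquad p=\frac1m,\qquad b=n-2,\qquad c=\frac2{p-1}<\frac b2 .
\]
The function $w=u^m$ solves $\pa_tw=\K_{g_0}(w^p)$.

Let $I=(-\Delta)^{-1}$ on $\R^n$. A \emph{profile} is a pair $(\theta,f)$, with $f$ smooth, positive and radial, such that
\be\label{eq:profile}
\theta f+y\cdot\nabla f=I(f^p)\quad\mbox{in }\R^n,\qquad f(0)=1,
\ee
and such that $-r\pa_rf/f$ is nondecreasing in $r=|y|$ with limit greater than $c$.

\begin{thm}\label{thm:1}
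There is exactly one profile. It satisfies $\theta>c$ and $-r\pa_rf/f\to\min\{\theta,n-2\}$ as $r\to\infty$. The exponent $\theta$ is a nondecreasing function of $m$, and there is a number $m_*=m_*(n)$ with
\[
\max\Big\{\frac1{180},\frac{n-4}{n+2}\Big\}\le m_*\le\frac{n-2}{n+4}
\]
such that $\theta<n-2$ for $m<m_*$, and $\theta\ge n-2$ for $m>m_*$.
\end{thm}

Put $\nu=(p-1)\theta-2>0$. We say that $u$ \emph{blows up self-similarly} at $X_*\in M$, with constant $\fa>0$, if the following holds with
\[
\lda=\lda(t)=\big(\nu\fa^{p-1}(T^*-t)\big)^{1/\nu}.
\]
For each $\kappa<\min\{\theta,n-2\}$ there is $\gamma>0$ such that, uniformly in $Y\in M$ as $t\to T^*$,
\be\label{eq:ss}
u(Y,t)^m=\fa\lda^{-\theta}\Big\{f\Big(\frac{d(X_*,Y)}\lda\Big)+O\Big(\lda^\gamma\Big(1+\frac{d(X_*,Y)}\lda\Big)^{-\kappa}\Big)\Big\}.
\ee
In this case $\max u$ grows like $(T^*-t)^{-\theta/((1-m)\theta-2m)}$, which is faster than the separable rate.

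\begin{thm}\label{thm:2}
Assume \eqref{eq:K}. Let $\mathcal G$ be the set of nonnegative $u_0\in C^0(M)$ for which the solution of \eqref{eq:IP} blows up self-similarly.
\begin{itemize}
\item[(i)] $\mathcal G$ is open among nonnegative functions in $C^0(M)$. It is dense among nonnegative functions in $L^q(M)$ for $1\le q<\frac{n(1-m)}2$, and in particular in $L^{m+1}(M)$.
\item[(ii)] If $u_0\in\mathcal G$ and $\theta<n-2$, then $X_*$ is the only blow-up point. The limit $u(\cdot,T^*)$ is continuous on $M\setminus\{X_*\}$, and
\[
\lim_{Y\to X_*}d(X_*,Y)^\theta u(Y,T^*)^m=\fa\lim_{r\to\infty}r^\theta f(r)\in(0,\infty).
\]
\item[(iii)] If $u_0\in\mathcal G$ and $\theta\ge n-2$, then $u$ blows up everywhere. For $Y\ne X_*$,
\[
u(Y,t)^m=(1+o(1))\,\fa\,\|f^p\|_{L^1(\R^n)}K_0(Y,X_*)\int_{\lda(t)}^1\mu^{n-3-\theta}\,\ud\mu .
\]
\end{itemize}
\end{thm}

On the sphere we obtain a result for large data.

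\begin{thm}\label{thm:3}
Let $M=\Sn$ and $\K_{g_0}=(-L_{g_0})^{-1}$. Suppose that $u_0^m\in C^2(\Sn)$ is a nonconstant, nonincreasing function of the distance from a point $N$. Then $u$ blows up self-similarly at $N$.
\end{thm}

Constant data give separable solutions. Thus Theorem \ref{thm:3} determines the blow-up of all symmetric decreasing solutions, and it shows that the separable ones are unstable.

We do not classify the blow-up of arbitrary nonsymmetric data, and we do not treat $\sigma\ne1$. A similar picture may hold for other orders. Indeed, if $m=\frac{n-2\sigma-2}{n+2\sigma}>0$, then $u=(\lda^2+|x|^2)^{-\frac{n+2\sigma}2}$ solves $\pa_tu^m=(-\Delta)^{-\sigma}u$ when $\lda^{2+2\sigma}$ is a suitable multiple of $T^*-t$.

The proofs rest on one observation. Although the flow is nonlocal, it preserves the property that one radial solution is steeper than another wherever their values agree. This ordering goes back to Kolmogorov-Petrovskii-Piskunov \cite{KPP} for local parabolic equations; see also Ducrot-Giletti-Matano \cite{DGM}. Its linear version is a form of stochastic monotonicity, as in Daley \cite{Da}, and it locates the second radial eigenvalue. The first nonradial mode needs a further idea: the eigenvalue problem is symmetric under the exchange of the spectral parameter and the dimension.

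\medskip

Section \ref{s:SS} constructs a profile. Section \ref{s:lin} proves its linear stability. Section \ref{s:stab} transfers this to manifolds, by a renormalization in the spirit of Bricmont-Kupiainen \cite{BK}, and proves Theorem \ref{thm:2}. Section \ref{s:sphere} proves Theorem \ref{thm:3} and completes the proof of Theorem \ref{thm:1}. From Section \ref{s:lin} on, $(\theta,f)$ is any fixed profile; uniqueness is obtained at the very end.

\medskip

\textbf{Notations}: We write $\jb y=1+|y|$. Radial functions on $\R^n$ are also viewed as functions of $\xi=\ln r$, and a prime always means $\ud/\ud\xi$. The space of bounded continuous functions of $\xi$ is $C_b$. The letter $C$ denotes positive constants that may change from line to line, while $c$ is always $2/(p-1)$.

\section{Self-similar solutions}\label{s:SS}

For $\re\alpha>0$ let
\[
D_\alpha\phi(\xi)=\int_{-\infty}^\xi e^{-\alpha(\xi-\eta)}\phi(\eta)\,\ud\eta,\qquad J\phi(\xi)=\int_\xi^\infty\phi(\eta)\,\ud\eta .
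\]
The operator $D_\alpha$ inverts $\pa_\xi+\alpha$ on $C_b$, and these operators commute with one another. If $Y_k$ is a spherical harmonic of degree $k$, then
\be\label{eq:sector}
I(r^k\phi Y_k)=r^kY_k\,D_{b+2k}J(r^2\phi).
\ee
Hence \eqref{eq:profile} reads $f=D_\theta D_bJ(r^2f^p)$.

For $a>0$ we consider
\be\label{eq:ivp}
f'+af=h,\quad h'+bh=H,\quad H'=-r^2f^p,\qquad (f,h,H)(-\infty)=(1,a,ab).
\ee
This is the Volterra equation $f=D_aD_b\big(ab-\int_{-\infty}^\xi r^2f^p\big)$. It has a unique solution, which depends continuously on $a$, and we follow it as long as $H>0$. Then $f,h,H$ are positive and decreasing. Their slopes $S_1=-f'/f$, $S_2=-h'/h$ and $S_3=-H'/H$ satisfy $S_1<\min\{a,b\}$, $S_2<b$, and
\be\label{eq:S}
S_1'=(a-S_1)(S_2-S_1),\quad S_2'=(b-S_2)(S_3-S_2),\quad S_3'=S_3(2+S_3-pS_1).
\ee
As $\xi\to-\infty$, locally uniformly in $a$,
\[
S_1\sim\frac{r^2}{(a+2)(b+2)},\qquad S_2\sim\frac{r^2}{a(b+2)},\qquad S_3\sim\frac{r^2}{ab}.
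\]
If $S_3$ ever exceeds $pb$, then it blows up, that is, $H$ vanishes at a finite $\xi$.

\begin{lem}\label{lem:mono}
Suppose that $S_3'\ge0$ on $(-\infty,\xi_0)$. Then $S_1<S_2<S_3$, and all $S_i'>0$, on this interval. If $\xi_0=\infty$, then $(S_1,S_2,S_3)$ has a limit. This limit is either $(c,c,c)$, or it satisfies $S_1=\min\{a,b\}>c$ and $S_3=pS_1-2$.
\end{lem}

\begin{proof}
We have $(S_3-S_2)'\ge-(b-S_2)(S_3-S_2)$. So $S_3>S_2$ and $S_2'>0$. In the same way $S_2>S_1$ and $S_1'>0$. At a zero of $S_3'$ we would have $S_3''=-pS_3S_1'<0$, which is impossible.

If $\xi_0=\infty$, the orbit is bounded and tends to an equilibrium. There $S_3=pS_1-2\ge S_1$, $S_2=\min\{b,S_3\}$ and $S_1=\min\{a,S_2\}$. This gives the two alternatives.
\end{proof}

Any profile solves \eqref{eq:ivp} with $a=\theta$ and $H=J(r^2f^p)$. Since $\ln f$ is concave in $\xi$, the function
\[
\frac1{S_3}=\int_0^\infty e^{2\eta}\Big(\frac{f(\xi+\eta)}{f(\xi)}\Big)^p\ud\eta
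\]
is nonincreasing. So the second alternative of Lemma \ref{lem:mono} holds. As $S_1$ and $S_1'$ are bounded,
\be\label{eq:decay}
f+\jb y|\nabla f|+\jb y^2|\nabla^2f|\le C_\kappa\jb y^{-\kappa}\quad\mbox{for all }\kappa<\min\{\theta,b\}.
\ee

\begin{prop}\label{prop:exist}
A profile exists.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of $a>0$ for which $S_3'>0$ up to a finite zero $\xi_a$ of $H$. Equivalently, $S_3'>0$ until $S_3$ exceeds $pb$. So $\Sigma$ is open. It contains $(0,2/p]$, because $S_3'>S_3^2$ for such $a$.

\emph{Step 1. $\Sigma$ is bounded.} Let $a\in\Sigma$, let $\ud\mu=r^nf^{p+1}\ud\xi$ on $(-\infty,\xi_a)$, and let $B=(r^nf^{p+1})(\xi_a)$. We have the Pohozaev identity
\[
(r^bHh')'=-2r^nf^p\Big(h'+\frac b2h\Big)=-2r^nf^{p+1}\Big[(a-S_1)\Big(\frac b2-S_1\Big)-S_1'\Big].
\]
The function $r^bHh'$ vanishes at both ends. Integration by parts gives
\[
\int(n-(p+1)S_1)\,\ud\mu=B,\qquad \int S_1'\,\ud\mu=S_1(\xi_a)B+\int S_1((p+1)S_1-n)\,\ud\mu .
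\]
Since $0<S_1<b$, it follows that
\[
a\Big[\Big(\frac b2-\frac n{p+1}\Big)\int\ud\mu+\frac B{p+1}\Big]\le(p+2)b^2\int\ud\mu+bB .
\]
Supercriticality means that $\frac b2>\frac n{p+1}$. Hence $a$ is bounded.

Let $\theta=\sup\Sigma$, and take $a_j\in\Sigma$ with $a_j\to\theta$. The solution with $a=\theta$ has $S_3'\ge0$, and hence $S_3'>0$. It is global because $\theta\notin\Sigma$. Since $S_3$ is positive and increasing, $H(\infty)=0$. So $f=D_\theta D_bJ(r^2f^p)$, and $f$ is smooth on $\R^n$ by bootstrapping. It remains to exclude the limit $(c,c,c)$.

\emph{Step 2. Two fronts.} The idea is that a front entering $(c,c,c)$ and a front leaving it cannot coexist; compare the counter-propagation condition of Fang-Zhao \cite{FZ}. Set
\[
\phi=r^cf,\qquad Z=r^c\big(c(b-c)f+ch-H\big),\qquad\Theta=c(a-c)(b-c).
\]
Both functions can be expressed in terms of the slopes:
\[
\phi^{p-1}=S_3(a-S_1)(b-S_2),\qquad Z=c\phi\,(b-c+a-S_1)-\phi^p/S_3 .
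\]
By \eqref{eq:ivp},
\be\label{eq:Z}
\phi'=(c-S_1)\phi,\qquad Z'=\phi^p-\Theta\phi .
\ee
Suppose that the orbit with $a=\theta$ tends to $(c,c,c)$. Then $\phi^{p-1}$ increases to $\Theta$, so $\theta>c$. Also $Z$ decreases from $0$. So the value $Z_*$ of $Z$ at $(c,c,c)$ is negative.

Fix $l$ with $c<l<p\min\{\theta,b\}-2$, and translate the orbit of $a_j$ so that $S_3(0)=l$. The translations tend to infinity. A subsequence therefore converges to a nondecreasing orbit of \eqref{eq:S} with $a=\theta$, defined on a maximal interval $(-\infty,\xi_1)$. On this orbit
\[
c\le S_1\le S_2\le S_3,\qquad S_1\le\theta,\qquad S_2\le b .
\]
Its limit at $-\infty$ is an equilibrium with $S_3\le l$, and so equals $(c,c,c)$. By \eqref{eq:Z}, we have $\phi^{p-1}\le\Theta$ and $Z\le Z_*<0$ along it.

On the other hand, $Z\ge-\phi^p/S_3$. If $\xi_1<\infty$, then $S_3\to\infty$. If $\xi_1=\infty$, then $S_1\to\min\{\theta,b\}>c$, and so $\phi\to0$. In both cases $\liminf_{\xi\to\xi_1}Z\ge0$, a contradiction.
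\end{proof}

\begin{lem}\label{lem:examples}
There is a profile with $\theta=n$ if $m=\frac{n-2}{n+4}$, and one with $\theta=n-4$ if $m=\frac{n-4}{n+2}>0$. If $p\ge180$, then every profile has $\theta<1$.
\end{lem}

\begin{proof}
Suppose that $\{\theta,b\}=\{a,a+2\}$ and $p=\frac{a+6}a$. Direct differentiation shows that
\[
f=\Big(1+\frac{r^2}{a(a+2)(a+4)}\Big)^{-a/2}
\]
is a profile. Take $a=n-2$ and $a=n-4$.

Now suppose that $\theta\ge1$ and $p\ge180$. Then $S_3=1/2$ at some point. Since $f$ decreases,
\[
S_1f=D_\theta D_b(r^2f^p)\ge\frac{r^2f^p}{(\theta+2)(b+2)}=\frac{S_3(\theta-S_1)(b-S_2)}{(\theta+2)(b+2)}\,f .
\]
So $S_1\ge1/72$ at that point. This contradicts $S_3'>0$.
\end{proof}

\section{The linearized flow}\label{s:lin}

Fix a profile, and numbers
\[
c<\kappa<\kappa_1<\min\{p\kappa-2,\theta,b\}.
\]
Any $\kappa\in(c,\min\{\theta,b\})$ is allowed, since $p\kappa-2>\kappa$. Let $E$ be the space of $v\in C^0(\R^n)$ such that $\jb y^\kappa v\to0$ at infinity, with the norm $\|v\|=\sup\jb y^\kappa|v|$. In self-similar variables, the linearized flow is generated by
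\[
Lv=-\theta v-y\cdot\nabla v+pI(f^{p-1}v).
\]
Differentiation of \eqref{eq:profile} gives
\[
Lh=\nu h,\qquad L\pa_if=\pa_if,\qquad Lf_1=0,\quad\mbox{where } f_1:=cf+y\cdot\nabla f=h-(\theta-c)f .
\]

\begin{prop}\label{prop:lin}
There is an invariant splitting $E=E_+\oplus E_-$ such that
\[
E_+=\mathrm{span}\{h,f_1,\pa_1f,\dots,\pa_nf\},\qquad\|e^{\tau L}|_{E_-}\|\le Ce^{-\varkappa\tau}
\]
for some $\varkappa\in(0,\theta-\kappa)$.

Let $\ell(v)$ be the coefficient of $f_1$ in the $E_+$ component of $v$. If $\varphi$ is smooth, radial, nonincreasing, compactly supported and equal to $1$ near $0$, then $\ell(\varphi h)>0$.
\end{prop}

We use the Krein-Rutman theorem \cite{KR} in the following form. Let $\mathcal T$ be a compact integral operator on $C_b$ with an everywhere positive kernel. Then its spectral radius is an algebraically simple eigenvalue. It has a positive eigenfunction, and an eigenfunctional that is positive on nonzero nonnegative functions. No other eigenvalue has a nonnegative eigenfunction. The radius increases strictly with the kernel. The radius and the normalized eigenfunction depend continuously on $\mathcal T$.

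\subsection{The second eigenvalue}
Let $V=pr^2f^{p-1}$, which decays exponentially as $\xi\to\pm\infty$. Define
\[
T_{\alpha,\beta}\chi=D_\alpha D_\beta J(V\chi),\qquad\A_\beta\chi=-\chi'+D_\beta J(V\chi).
\]
For bounded $\chi$, the equation $\A_\beta\chi=\alpha\chi$ is equivalent to $T_{\alpha,\beta}\chi=\chi$. Note that
\be\label{eq:sym}
T_{\alpha,\beta}=T_{\beta,\alpha}.
\ee
For $\alpha,\beta>0$, the operator $T_{\alpha,\beta}$ is compact and has a positive kernel. Its spectral radius $\rho(\alpha,\beta)$ is continuous and strictly decreasing in each variable, and it tends to $0$ as $\alpha\to\infty$.

Suppose that $\rho(\alpha_1,\beta)=1$, and let $\psi>0$ be the corresponding eigenfunction. Put
\[
H_0=J(V\psi),\qquad g=D_\beta H_0,\qquad s=-\psi'/\psi .
\]
Then $g'<0$, $0<s<\min\{\alpha_1,\beta\}$ and $g/\psi=\alpha_1-s$. Both $s$ and $g'$ are $O(e^{2\xi})$ at $-\infty$. Moreover,
\be\label{eq:ricc}
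s'=(\alpha_1-s)(\beta-s)-H_0/\psi,\qquad 0<H_0/\psi\le JV .
\ee
Hence $s\to\min\{\alpha_1,\beta\}$ as $\xi\to\infty$. Define
\[
W\chi=\chi'+s\chi=\psi\Big(\frac\chi\psi\Big)',\qquad
\N\omega=\frac{\beta-s}\beta\,D_\beta\Big(\frac{-g'}\psi\,\omega\Big)+\frac s\beta\,J\Big(\frac{H_0}\psi\,\omega\Big).
\]
The kernel of $\N$ is positive. We have $\N1=O(e^\xi)$ at $-\infty$. We also have $\N1\to0$ at $+\infty$, because $-g'/\psi\le\beta(\alpha_1-s)$ and one of $\alpha_1-s$ and $\beta-s$ tends to zero. So $\cP_\alpha:=D_\alpha\N$ is compact on $C_b$.

\begin{lem}\label{lem:inter}
If $\chi\in C^2$ and $\chi,\chi'$ are bounded, then $W\A_\beta\chi=-(W\chi)'+\N W\chi$.
\end{lem}

\begin{proof}
Write $\chi=\zeta\psi$ and $\omega=W\chi=\psi\zeta'$. Let
\[
G=D_\beta J(V\chi),\qquad R_1=G'-\zeta g',\qquad R_2=J(V\chi)-\zeta H_0 .
\]
Then $R_1'+\beta R_1=-g'\zeta'$ and $R_2'=-H_0\zeta'$. Also $R_1(-\infty)=0$ and $R_2(\infty)=0$. Thus
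\[
R_1=D_\beta(-g'\omega/\psi),\qquad R_2=J(H_0\omega/\psi).
\]
Since $R_2=R_1+\beta(G-\zeta g)$, we obtain
\[
WG-\zeta Wg=R_1+\frac s\beta(R_2-R_1)=\N\omega .
\]
Next, $W(-\chi')=-\omega'+s'\chi$. Therefore
\[
W\A_\beta\chi=-\omega'+\N\omega+\zeta(s'\psi+Wg).
\]
The last bracket equals $W\A_\beta\psi=\alpha_1W\psi=0$.
\end{proof}

The spectral radius $\varrho(t)$ of $\cP_t$ is continuous and strictly decreasing in $t>0$, and it tends to $0$. Let $\alpha_2$ be the solution of $\varrho(t)=1$, and put $\alpha_2=0$ if there is none. When $\alpha_2>0$, let $\pi$ be the positive eigenfunctional of $\cP_{\alpha_2}$.

\begin{lem}\label{lem:second}
\begin{itemize}
\item[(i)] Let $\mathcal F\ni\psi$ be a finite dimensional $\A_\beta$-invariant space of bounded $C^1$ functions. Let $\alpha$ be an eigenvalue of $\A_\beta$ on $\mathcal F/\C\psi$ with $\re\alpha>0$. Then either $\re\alpha<\alpha_2$, or $\alpha=\alpha_2$ and $\alpha$ is algebraically simple.
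\item[(ii)] We have $\alpha_2<\alpha_1$. If $\alpha_2>0$, then $T_{\alpha_2,\beta}$ has a nonzero fixed point.
\item[(iii)] If $t>0$, $\chi$ is bounded, $W\chi>0$ and $(\A_\beta-t)\chi\in\R\psi$, then $t=\alpha_2$.
\end{itemize}
\end{lem}

\begin{proof}
If $(\A_\beta-\alpha)\chi\in\C\psi$, then $\omega=W\chi$ satisfies $\omega=\cP_\alpha\omega$, by Lemma \ref{lem:inter}. This gives (iii).

It also gives $|\omega|\le\cP_{\re\alpha}|\omega|$, and so $\re\alpha\le\alpha_2$ if $\omega\ne0$. Suppose that $\re\alpha=\alpha_2$. Applying $\pi$, we see that the inequality is an equality. Since the kernels are positive, $\omega$ then has constant phase and $\alpha$ is real. So $\omega$ is a multiple of the positive eigenfunction of $\cP_{\alpha_2}$. A Jordan chain would produce $\tilde\omega$ with $\tilde\omega-\cP_{\alpha_2}\tilde\omega=D_{\alpha_2}\omega$, and this is excluded by applying $\pi$. This proves (i).

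For (ii), suppose that $t=\alpha_2>0$, and let $\omega=\cP_t\omega>0$. Set $\chi=\psi\int_{-\infty}^\xi\omega/\psi$. This function is bounded, because $\omega=O(e^\xi)$ at $-\infty$ and $s(\infty)>0$. By Lemma \ref{lem:inter}, $(\A_\beta-t)\chi=k\psi$ for some $k\in\R$. That is,
\[
\chi-T_{t,\beta}\chi=-kD_t\psi .
\]
If $t=\alpha_1$, the positive eigenfunctional of $T_{t,\beta}$ shows that $k=0$. Then $\chi\in\R\psi$, which is absurd. So $t\ne\alpha_1$, and $\chi+k\psi/(t-\alpha_1)$ is a nonzero fixed point of $T_{t,\beta}$. Hence $\rho(t,\beta)\ge1$, and $t<\alpha_1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}
The transport part of $L$ generates the semigroup $v\mapsto e^{-\theta\tau}v(e^{-\tau}\cdot)$, whose norm is at most $e^{-(\theta-\kappa)\tau}$. The remaining part is compact on $E$. Indeed, $I(f^{p-1}v)$ has bounded gradient and is bounded by $C\|v\|\jb y^{-\kappa_1}$.

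A compact perturbation of the generator of an exponentially decaying semigroup has the following property; see \cite[Section V.3]{EN}. The generalized eigenfunctions with eigenvalues $\re\mu\ge0$ span a finite dimensional space $E_+$, and the semigroup decays exponentially on an invariant complement. We must identify $E_+$.

The complexification of $E_+$ is invariant under rotations. So it is spanned by generalized eigenfunctions of the form $r^k\chi Y_k$. By \eqref{eq:sector}, $L$ acts on $\chi$ as $\A_{b+2k}-\theta-k$. For $k=0,1$ the function $\chi$ is bounded. For $k=1$ this follows from $\chi=O(1/r)$ and the integral equation, by induction along a Jordan chain.

Put $\hat h=f'+bf>0$ and $\psi_1=-f'/r^2>0$. For every constant $j$,
\[
J\big(V(f'+jf)\big)=(\pa_\xi+pj-2)(\pa_\xi+\theta)(\pa_\xi+b)f .
\]
Also $J(V\psi_1)=f^p=(\pa_\xi+\theta+2)(\pa_\xi+b+2)\psi_1$. Hence
\be\label{eq:three}
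T_{p\theta-2,\,b}\,h=h,\qquad T_{pb-2,\,\theta}\,\hat h=\hat h,\qquad T_{\theta+2,\,b+2}\,\psi_1=\psi_1 .
\ee
Each of these three operators therefore has spectral radius $1$.

\emph{Step 1: $k=0$.} Take $\beta=b$ and $\psi=h$. We have $(\A_b-\theta)f=(p-1)h$, and $f/h=1/(\theta-S_1)$ has positive derivative. By Lemma \ref{lem:second}(iii), $\alpha_2=\theta$. By Lemma \ref{lem:second}(i), the radial part of $E_+$ is spanned by $h$ and $f_1$.

\emph{Step 2: exchange of $\theta$ and $b$.} Take $\beta=\theta$ and $\psi=\hat h$. We have $(\A_\theta-b)f=(p-1)\hat h$, and $f/\hat h=1/(b-S_1)$ has positive derivative. So now $\alpha_2=b$. By Lemma \ref{lem:second}(i), $\A_\theta$ has no eigenvalue in $(b,pb-2)$. In view of \eqref{eq:sym},
\be\label{eq:nofix}
T_{\theta,\beta}\mbox{ has no nonzero fixed point if }b<\beta<pb-2 .
\ee

\emph{Step 3: $k=1$.} Supercriticality means that $b+2<pb-2$. Let $\beta\in[b+2,pb-2]$. Then $\rho(\theta,\beta)\ge1$. So $\alpha_1(\beta)\ge\theta$ and $\psi_\beta$ are defined, and they depend continuously on $\beta$. Moreover, $\alpha_1(pb-2)=\theta$.

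The associated operator $\cP_\theta$ is norm continuous in $\beta$. Indeed, its kernel depends continuously on $\beta$, and the decay of $\N1$ at $\pm\infty$ is uniform in $\beta$ by \eqref{eq:ricc}. Let $\varrho_\beta$ be its spectral radius.

By Lemma \ref{lem:second}(ii), $\varrho_{pb-2}<1$. By the same statement and \eqref{eq:nofix}, $\varrho_\beta\ne1$ for $b+2\le\beta<pb-2$. Hence $\varrho_{b+2}<1$, that is, $\alpha_2(b+2)<\theta$.

For $\beta=b+2$ we have $\psi=\psi_1$. The eigenvalues of $\A_{b+2}$ arising from $E_+$ have real part at least $\theta+1$. So Lemma \ref{lem:second}(i) leaves only multiples of $\psi_1$. These give the functions $\pa_if$.

\emph{Step 4: $k\ge2$.} Let $\phi Y_k$ be an eigenfunction with $\re\mu\ge0$. On this sector, $I$ has the kernel
\[
\frac1{2k+b}\,\frac{\min\{r,\bar r\}^k}{\max\{r,\bar r\}^{k+b}}
\]
with respect to $\bar r^{n-1}\ud\bar r$. This kernel decreases in $k$. So $\chi=|\phi|/r^2$ satisfies $\chi\le T_{\theta+2,b+4}\chi$. Two applications of this inequality show that $\chi$ is bounded. Since $\rho(\theta+2,b+4)<\rho(\theta+2,b+2)=1$, we get $\chi=0$.

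\emph{Step 5: the sign of $\ell$.} In the setting of Step 1, let $\Pi=\pi D_\theta W$. This functional is bounded on $C_b$, since $D_\theta W\chi=\chi+D_\theta((s-\theta)\chi)$. Let $v=\varphi h$ and $\chi=(\mu-L)^{-1}v$, with $\mu>0$ small. By Lemma \ref{lem:inter},
\[
(\pa_\xi+\theta+\mu-\N)W\chi=Wv .
\]
Applying $\pi D_\theta$ gives $\Pi(\mu\chi)=\Pi(v)$. As $\mu\to0$, we have $\mu\chi\to\ell(v)f_1$. So $\ell(v)\Pi(f_1)=\Pi(v)$. Both $Wf_1=-(\theta-c)Wf$ and $Wv=h\varphi'$ are nonpositive and nonzero. Hence $\ell(v)>0$. \qed

\section{Stability on manifolds}\label{s:stab}

For later use we weaken \eqref{eq:K}. Until the proof of Theorem \ref{thm:2}, we assume only the following:
\begin{itemize}
\item $0\le K_0\le\Lambda d^{-b}$, and $\K=\K_{g_0}$ maps $C^0(M)$ into itself;
\item the second inequality in \eqref{eq:K} holds on $\mathcal U\times\mathcal U$, for an open set $\mathcal U\subset M$.
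\end{itemize}
We use the standard potential estimate
\be\label{eq:riesz}
\lda^{-2}\K\big(\jb{d(X,\cdot)/\lda}^{-p\kappa}\big)\le C\jb{d(X,\cdot)/\lda}^{-\kappa'},\qquad\kappa'<\min\{p\kappa-2,b\},
\ee
which is uniform in $X\in M$ and $\lda\in(0,1]$.

For $A,\lda>0$ and $X\in M$, set
\[
\mathcal D(w;A,X,\lda)=\sup_{Y\in M}\jb{d(X,Y)/\lda}^\kappa\,\big|A^{-1}w(Y)-f(d(X,Y)/\lda)\big| .
\]
Fix a cutoff function $\eta$ with $0\le\eta\le1$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Given $w_0\ge0$ and $(A,X,\lda)$, write $\delta=\mathcal D(w_0;A,X,\lda)$ and
\[
e(y)=\eta(\sqrt\lda\,|y|)\big[A^{-1}w_0(\exp_X\lda y)-f(y)\big].
\]
Then $\|e\|\le\delta$. We always assume that the geodesic ball $\mathcal B_{3\sqrt\lda}(X)$ lies in $\mathcal U$. Put
\[
\bar p=\min\{p,2\},\qquad\gamma=\tfrac12\min\{\gamma_0,\kappa_1-\kappa\}.
\]
The exact solution of $\pa_\varsigma v=I(v^p)$ with initial value $f$ is
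\[
F(y,\varsigma)=\mu^{-\theta}f(y/\mu),\qquad\mu=(1-\nu\varsigma)^{1/\nu}.
\]

\begin{lem}\label{lem:step}
There is $C_0$ with the following property. For each $\tau\ge1$ there are $C_\tau,\va_\tau>0$ such that, if $\delta+\lda\le\va_\tau$, the solution of $\pa_tw=\K(w^p)$ with $w(0)=w_0$ exists up to the time
\[
t_1=A^{1-p}\lda^{-2}\varsigma_1,\qquad\varsigma_1=(1-e^{-\nu\tau})/\nu .
\]
For $0\le\varsigma\le\varsigma_1$ and $d=d(X,\cdot)$,
\be\label{eq:inter}
\big|A^{-1}w(\cdot,A^{1-p}\lda^{-2}\varsigma)-F(d/\lda,\varsigma)\big|\le C_\tau(\delta+\lda^\gamma)\jb{d/\lda}^{-\kappa}.
\ee
Moreover, there is $(A_1,X_1,\lda_1)$ such that
\begin{gather}
\mathcal D(w(t_1);A_1,X_1,\lda_1)\le C_0e^{-\varkappa\tau}\delta+C_\tau(\delta^{\bar p}+\lda^\gamma),\label{eq:contract}\\
\Big|\ln\frac{A_1}A-\theta\tau\Big|+\Big|\ln\frac{\lda_1}\lda+\tau\Big|+\frac{d(X,X_1)}\lda\le C_\tau\delta,\label{eq:param}\\
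\Big|\ln\frac{A_1\lda_1^\theta}{A\lda^\theta}+(\theta-c)\ell(e)\Big|\le C_\tau\delta^2 .\label{eq:amp}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1: the Euclidean flow.} The map $v\mapsto I(|v|^p)$ is locally Lipschitz on $E$. It differs from its linearization by a term of order $\bar p$. So the solution of $\pa_\varsigma v=I(v^p)$ with $v(0)=f+e\ge0$ exists on $[0,\varsigma_1]$ and stays within $C_\tau\delta$ of $F$. In $E$ we have
\[
e^{-\theta\tau}v(e^{-\tau}\cdot,\varsigma_1)=f+e^{\tau L}e+O(C_\tau\delta^{\bar p}).
\]
The space $E_+$ is spanned by $f$, $y\cdot\nabla f$ and the $\pa_if$. It is therefore the tangent space at $f$ of the family $kf((y-y_1)/\mu)$. Choose $(k,\mu,y_1)$ so that
\[
(k-1)f-(\mu-1)\,y\cdot\nabla f-y_1\cdot\nabla f
\]
is the $E_+$ component of $e^{\tau L}e$. Then $|k-1|+|\mu-1|+|y_1|\le C_\tau\delta$. By \eqref{eq:decay} and Proposition \ref{prop:lin},
\be\label{eq:euclid}
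\big\|e^{-\theta\tau}v(e^{-\tau}\cdot,\varsigma_1)-kf((\cdot-y_1)/\mu)\big\|\le Ce^{-\varkappa\tau}\delta+C_\tau\delta^{\bar p}.
\ee
The linear form $(k-1)+\theta(\mu-1)$ vanishes on $h$ and on the $\pa_if$, and it equals $c-\theta$ on $f_1$. Thus \eqref{eq:param} and \eqref{eq:amp} hold with
\[
A_1=ke^{\theta\tau}A,\qquad\lda_1=\mu e^{-\tau}\lda,\qquad X_1=\exp_X(\lda e^{-\tau}y_1).
\]

\emph{Step 2: transplantation.} The function $\tilde w(\varsigma)=A^{-1}w(A^{1-p}\lda^{-2}\varsigma)$ solves $\pa_\varsigma\tilde w=\lda^{-2}\K(\tilde w^p)$. Let $R=\lda^{-1/2}$, and use the coordinates $\exp_X\lda y$. Define
\[
\bar w=\tilde w(0)+\eta(|y|/R)\big(v(y,\varsigma)-v(y,0)\big).
\]
Then $\bar w=v$ for $|y|\le R/2$, and $0\le\bar w\le C_\tau\jb{d/\lda}^{-\kappa}$ on $M$. We claim that
\[
|\pa_\varsigma\bar w-\lda^{-2}\K(\bar w^p)|\le C_\tau\lda^\gamma\jb{d/\lda}^{-\kappa}.
\]
Where $d/\lda\ge R/4$, each term is at most $C_\tau\jb{d/\lda}^{-\kappa_1}$, which suffices. Where $d/\lda\le R/4$, we compare $I(v^p)$ with $\lda^{-2}\K(\bar w^p)$. The parts of the two integrals outside the ball of radius $R/2$ are $O(R^{2-p\kappa})=O(R^{-\kappa_1})$. Inside this ball, the rescaled kernels and volume elements agree up to a factor $1+O(\lda^{\gamma_0/2})$. This proves the claim.

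By \eqref{eq:riesz} and Gronwall's inequality, $\tilde w$ exists on $[0,\varsigma_1]$ and
\[
|\tilde w-\bar w|\le C_\tau\lda^\gamma\jb{d/\lda}^{-\kappa}.
\]
This gives \eqref{eq:inter}.

For $|y|\le R/2$, the estimate \eqref{eq:contract} follows from \eqref{eq:euclid}, since the coordinates distort distances by a factor $1+O(\lda)$. For $d/\lda\ge R/2$ we have
\[
\tilde w(\varsigma_1)\le(\delta+C_\tau\lda^\gamma)\jb{d/\lda}^{-\kappa}.
\]
The new normalization multiplies this weighted bound by at most $Ce^{-(\theta-\kappa)\tau}$. In the same region, the new profile has weighted size $O(\lda^\gamma)$. So \eqref{eq:contract} holds there too.
\end{proof}

\begin{prop}\label{prop:stab}
There is $\va_0>0$ such that, if $\delta+\lda\le\va_0$, then $w$ blows up self-similarly at a point $X_*$ with $d(X,X_*)\le\lda$. For each $\va>0$ there is $C_\va$ such that, if $\delta+\lda$ is small enough depending on $\va$,
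\be\label{eq:first}
\Big|\ln\frac{\fa}{A\lda^\theta}+(\theta-c)\ell(e)\Big|\le\va\delta+C_\va(\delta^{\bar p}+\lda^\gamma).
\ee
\end{prop}

\begin{proof}
Fix $\tau$ with $C_0e^{-\varkappa\tau}\le1/4$, and iterate Lemma \ref{lem:step}. If $\va_0$ is small, we obtain times $t_j$ and parameters $(A_j,X_j,\lda_j)$ with
\[
\delta_{j+1}\le\tfrac12\delta_j+C\lda_j^\gamma,\qquad e^{-2\tau}\lda_j\le\lda_{j+1}\le\tfrac12\lda_j .
\]
The balls $\mathcal B_{3\sqrt{\lda_j}}(X_j)$ are nested. Hence $\delta_j+\lda_j^\gamma\le C\epsilon_j$, where $\epsilon_j=2^{-j\gamma}(\delta+\lda^\gamma)$.

By \eqref{eq:param} and \eqref{eq:amp}, there are $X_*$ and $\fa$ such that
\be\label{eq:conv}
\frac{d(X_j,X_*)}{\lda_j}+\Big|\ln\frac{A_j\lda_j^\theta}{\fa}\Big|\le C\epsilon_j .
\ee
Consequently,
\[
t_{j+1}-t_j=\nu^{-1}\fa^{1-p}(\lda_j^\nu-\lda_{j+1}^\nu)(1+O(\epsilon_j)).
\]
Summation gives $T^*-t_j=\nu^{-1}\fa^{1-p}\lda_j^\nu(1+O(\epsilon_j))$. Since $\epsilon_j$ is bounded by a positive power of $\lda_j$, the estimates \eqref{eq:inter} and \eqref{eq:decay} now give \eqref{eq:ss} for our fixed $\kappa$.

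Next we raise $\kappa$. Write $d=d(X_*,\cdot)$. Since $\ud t=-\fa^{1-p}\lda^{\nu-1}\ud\lda$, the estimate \eqref{eq:riesz} gives, for late times $t<t'$,
\be\label{eq:increment}
0\le w(t')-w(t)\le C\int_{\lda(t')}^{\lda(t)}\mu^{\kappa'-\theta}(\mu+d)^{-\kappa'}\,\frac{\ud\mu}\mu,\qquad\kappa'<\min\{p\kappa-2,b\}.
\ee
If also $\kappa'<\theta$, it follows that $w\le C\lda^{-\theta}\jb{d/\lda}^{-\kappa'}$. We have $p\kappa-2=\kappa+(p-1)(\kappa-c)$. So finitely many repetitions give this bound for any $\kappa'<\min\{\theta,b\}$. Interpolation then gives \eqref{eq:ss} for all such exponents.

To obtain \eqref{eq:first}, apply Lemma \ref{lem:step} once with a large $\tau=\tau(\va)$. Then apply \eqref{eq:conv}, with $j=0$, to the solution starting from $w(t_1)$. Combine the result with \eqref{eq:contract} and \eqref{eq:amp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(i) If $u_0\in\mathcal G$, then at a late time $w$ satisfies the hypothesis of Proposition \ref{prop:stab} with strict inequality. Openness follows from continuous dependence on the initial data.

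For density, it suffices to approximate a continuous $u_0\ge0$. The assumption on $q$ means that $c<n/(pq)$. Choose $\kappa$ close to $c$, and choose $\kappa<\kappa'<n/(pq)$. Fix $R$ such that $\|(1-\eta(|\cdot|/R))f\|\le\va_0/2$. For any $X\in M$, let $d=d(X,\cdot)$ and
\[
w_{0,\lda}=u_0^m+\lda^{-\kappa'}\eta\Big(\frac d{R\lda}\Big)f\Big(\frac d\lda\Big).
\]
Then $\mathcal D(w_{0,\lda};\lda^{-\kappa'},X,\lda)\le\va_0/2+C\lda^{\kappa'-\kappa}$. So $w_{0,\lda}^p\in\mathcal G$ for small $\lda$. Moreover,
\[
\|w_{0,\lda}-u_0^m\|_{L^{pq}}\le C\lda^{n/(pq)-\kappa'}\to0 .
\]
Hence $w_{0,\lda}^p\to u_0$ in $L^q$. Finally, $m+1<n(1-m)/2$ is equivalent to supercriticality.

(ii) Take $\kappa$ close to $\theta$. Then \eqref{eq:increment} holds with some $\kappa'>\theta$. So $w$ converges locally uniformly on $M\setminus\{X_*\}$. Likewise $h\le C\jb y^{-\kappa'}$. Since $(r^\theta f)'=r^\theta h$, the function $r^\theta f$ increases to a finite limit.

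Fix a large $R$. For $Y$ close to $X_*$, choose $t$ such that $d=d(X_*,Y)=R\lda(t)$. By \eqref{eq:ss} and \eqref{eq:increment},
\[
d^\theta w(Y,T^*)=\fa R^\theta f(R)+o(1)+O(R^{\theta-\kappa'}).
\]
Let $Y\to X_*$, and then let $R\to\infty$.

(iii) Take $\kappa$ close to $b$, so that $p\kappa>n$. By \eqref{eq:ss}, for $Y\ne X_*$,
\[
\pa_tw(Y,t)=(1+o(1))\,\fa^p\lda^{n-p\theta}\|f^p\|_{L^1}K_0(Y,X_*).
\]
Integrate in time, using $n-p\theta+\nu=b-\theta\le0$.
\end{proof}

\section{Convergence on the sphere}\label{s:sphere}

Now let $M=\Sn$ and $\K=(-L_{g_0})^{-1}$. The kernel is $c_n|X-Y|^{-b}$, where $|X-Y|$ is the chordal distance. We consider functions of $x=\cos d(N,\cdot)\in[-1,1]$. Such a function is $C^1$ in $x$ if it is $C^2$ on $\Sn$. If it solves the flow and blows up self-similarly near $N$, then the blow-up point is $N$, by symmetry.

\subsection{A comparison principle for slopes}
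The functions $(1\mp x)^{-b/2}$ solve $L_{g_0}\phi=0$ in $-1<x<1$. Set
\[
\mathsf M_\pm\phi(x)=\int_0^1t^{b/2}\phi\big(tx\pm(1-t)\big)\,\ud t .
\]
Thus $\mathsf M_+$ averages over $[x,1]$, and $\mathsf M_-$ averages over $[-1,x]$. Variation of constants gives
\[
\K\phi=\frac{(1-x)\mathsf M_+\phi+(1+x)\mathsf M_-\phi}b,\qquad\pa_x\K\phi=\frac{\mathsf M_+\phi-\mathsf M_-\phi}2 .
\]
Define
\be\label{eq:Psi}
\Psi[\phi]:=\pa_x\ln\K\phi=\frac b2\cdot\frac{\mathsf M_+\phi-\mathsf M_-\phi}{(1-x)\mathsf M_+\phi+(1+x)\mathsf M_-\phi}.
\ee
This is a strictly increasing function of the ratio $\mathsf M_+\phi/\mathsf M_-\phi$. Consequently, for $\phi_1\ge0$ with $\phi_1\not\equiv0$ and $\phi_2>0$,
\be\label{eq:ratio}
\phi_1/\phi_2\mbox{ nondecreasing}\quad\Longrightarrow\quad\Psi[\phi_1]\ge\Psi[\phi_2].
\ee
The inequality is strict on all of $[-1,1]$ if $\phi_1/\phi_2$ is also continuous and nonconstant.

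For $0\le\alpha<1$, let $U_\alpha=(1-\alpha x)^{-b/2}$. These are the standard bubbles \cite{L}, so
\[
\Psi\big[U_\alpha^{\frac{n+2}{n-2}}\big]=\pa_x\ln U_\alpha .
\]
We shall also use the truncated equation
\be\label{eq:trunc}
\pa_tw=\K(\mathbf 1_{[x_0,1]}w^p),\qquad-1\le x_0<1 .
\ee
Section \ref{s:stab} applies to it, with $\mathcal U=\{x>x_0\}$. The case $x_0=-1$ is the original flow. Since $p>\frac{n+2}{n-2}$, the implication \eqref{eq:ratio} and Picard iteration give the following:
\be\label{eq:cone}
\mbox{the flow \eqref{eq:trunc} preserves the property that $w/U_\alpha$ is nondecreasing on $[x_0,1]$.}
\ee

Let $p_1\ge p_2$ be supercritical exponents. Let $w_1$ solve \eqref{eq:trunc} with exponent $p_1$, and let $w_2$ solve the original flow with exponent $p_2$. Assume that both are positive and $C^1$ in $x$ on $[x_0,1]$. If $p_1>p_2$, assume also that $w_2$ is nondecreasing in $x$.

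A \emph{contact} is a triple $(x,t_1,t_2)$ with $x\in[x_0,1]$ and $w_1(x,t_1)=w_2(x,t_2)$. We say that $w_1$ is \emph{steeper} than $w_2$ if $\pa_xw_1\ge\pa_xw_2$ at all contacts.

For fixed $x$, both functions increase strictly in time. So the contacts can be parametrized by the common value $z$, starting from a contact with $t_1t_2=0$. Along this curve,
\be\label{eq:vertical}
\frac{\ud}{\ud z}(\pa_xw_1-\pa_xw_2)=\Psi[\mathbf 1_{[x_0,1]}w_1(t_1)^{p_1}]-\Psi[w_2(t_2)^{p_2}].
\ee

\begin{lem}[Comparison principle]\label{lem:cp}
Suppose that $\pa_xw_1\ge\pa_xw_2$ at all contacts with $t_1t_2=0$. Then $w_1$ is steeper than $w_2$. At every contact $(x,t_1,t_2)$,
\be\label{eq:cross}
w_1(t_1)\ge w_2(t_2)\mbox{ on }[x,1],\qquad w_1(t_1)\le w_2(t_2)\mbox{ on }[x_0,x],
\ee
and the right side of \eqref{eq:vertical} is nonnegative.
\end{lem}

\begin{proof}
Restrict $t_1$ and $t_2$ to compact subintervals $[0,T_1]$ and $[0,T_2]$ of the intervals of existence. There $w_i$ and $\pa_tw_i$ lie between positive constants. Let $\mathcal E(\tau)$ be the supremum of $(\pa_xw_2-\pa_xw_1)_+$ over contacts with $t_1+t_2\le\tau$. Fix a contact $(x,t_1,t_2)$, and write $\mathcal E=\mathcal E(t_1+t_2)$.

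First we show that $w_1(t_1)\ge w_2(0)$ on $[x,1]$. This holds at $x$. If it fails somewhere, then there is $\bar x\ge x$ where equality holds and such that $w_1(t_1)<w_2(0)$ just to the right of $\bar x$. There the equation $w_1(y,\vartheta(y))=w_2(y,0)$ defines a function $\vartheta(y)>t_1=\vartheta(\bar x)$. But the hypothesis gives
\[
\pa_y\vartheta=(\pa_xw_2-\pa_xw_1)/\pa_tw_1\le0,
\]
a contradiction.

Next suppose that $w_1(y_1,t_1)<w_2(y_1,t_2)$ for some $y_1>x$. Let $\bar x\in[x,y_1)$ be the last point where the two functions agree. By the previous paragraph, the equation $w_2(y,\vartheta(y))=w_1(y,t_1)$ defines $\vartheta:[\bar x,y_1]\to[0,t_2]$. We have $\vartheta(\bar x)=t_2$ and $\pa_y\vartheta\ge-C\mathcal E$. Hence
\[
w_1(t_1)\ge w_2(t_2)-C\mathcal E\quad\mbox{on }[x,1].
\]
Exchanging the two solutions and reversing the direction of $x$, we get in the same way
\[
w_1(t_1)\le w_2(t_2)+C\mathcal E\quad\mbox{on }[x_0,x].
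\]
By \eqref{eq:Psi} and \eqref{eq:ratio}, at our contact,
\[
\Psi[\mathbf 1_{[x_0,1]}w_1^{p_1}]\ge\Psi[w_2^{p_1}]-C\mathcal E\ge\Psi[w_2^{p_2}]-C\mathcal E .
\]
Integration of \eqref{eq:vertical} yields $\mathcal E(\tau)\le C\int_0^\tau\mathcal E$. So $\mathcal E\equiv0$, and all the assertions follow.
\end{proof}

\subsection{Barriers}
Let $w$ be as in Theorem \ref{thm:3}. By \eqref{eq:cone} with $\alpha=0$, it is nondecreasing in $x$. By the strict form of \eqref{eq:ratio}, after a shift of time we may assume that
\[
w(0)>0\quad\mbox{and}\quad\pa_xw(0)>0\quad\mbox{on }[-1,1].
\]
Write $\varrho=\sqrt{2(1-x)}$ for the chordal distance from $N$. By \eqref{eq:decay}, we have $\mathcal D(f(\varrho/\lda);1,N,\lda)\to0$ as $\lda\to0$.

\begin{lem}\label{lem:upper}
For any $p_1\ge p$, there are $x_0<1$ and a solution $w_+$ of \eqref{eq:trunc} with exponent $p_1$ that blows up self-similarly at $N$ and is steeper than $w$.
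\end{lem}

\begin{proof}
Choose $\alpha$ and $x_0$ close to $1$, so that $\pa_x\ln U_\alpha\ge\max\pa_x\ln w(0)$ on $[x_0,1]$. Let $f$ be a profile for the exponent $p_1$, and set
\[
w_+(0)=Af(\varrho/\lda)U_\alpha .
\]
If $\lda$ is small, Proposition \ref{prop:stab} applies for every $A>0$. Take $A$ so small that $w_+(0)<\min w(0)$. Then there is no contact with $w_+(0)$. At contacts with $w(0)$, the required inequality follows from \eqref{eq:cone}. Now apply Lemma \ref{lem:cp}.
\end{proof}

Let $\mathcal L$ be the set of solutions $\tilde w$ of the original flow, $C^1$ in $x$, such that $\tilde w(0)>w(0)$, $w$ is steeper than $\tilde w$, and $\tilde w$ blows up self-similarly at $N$.

\begin{lem}\label{lem:lower}
$\mathcal L$ is not empty.
\end{lem}

\begin{proof}
Define $\tilde f$ by $\tilde f(0)=1$ and $-\tilde f'/\tilde f=(1-\eta(r/\epsilon))S_1$. Let $\phi=\tilde f(\varrho/\lda)$. We fix $\epsilon$ and $\lda$ so small that Proposition \ref{prop:stab} applies to $A\phi$ for every $A>0$.

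The function $\phi$ is constant on an interval $[x_1,1]$. Since $S_1<b$, we have $\pa_x\ln\phi<\frac b{2(1-x)}$ on $[-1,x_1]$. Hence
\be\label{eq:phi}
\pa_x\ln\phi\le\pa_x\ln U_\alpha\quad\mbox{on }[-1,1],\quad\mbox{for all $\alpha$ close to }1 .
\ee
By Lemma \ref{lem:cp}, it suffices to find a large $A$ such that $\pa_xw\ge A\pa_x\phi$ wherever $w(x,t)=A\phi(x)$.

\emph{Case 1: $w(-1,t)$ is bounded.} For nondecreasing $\phi_1\ge0$ we have
\[
\mathsf M_-\phi_1(x)\le\mathsf M_+\phi_1(x)\le C(1-x)^{-n/2}\,\K\phi_1(-1).
\]
So $w$ is bounded on $[-1,x_1]\times[0,T^*)$. For large $A$, all contacts with $A\phi$ then lie in $[x_1,1]$, where $\pa_x\phi=0\le\pa_xw$.

\emph{Case 2: $w(-1,t)\to\infty$.} Call $\alpha$ admissible if $w(t)/U_\alpha$ is nondecreasing for some $t$. By \eqref{eq:cone}, this then holds at all later times. Small $\alpha>0$ are admissible. Suppose that the supremum $\bar\alpha$ of the admissible numbers is less than $1$.

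By supercriticality and the strict form of \eqref{eq:ratio},
\[
\Psi[U_{\bar\alpha}^p]>\pa_x\ln U_{\bar\alpha}\quad\mbox{on }[-1,1].
\]
So there are an admissible $\alpha$, a number $\alpha_1>\bar\alpha$ and $\epsilon_1>0$ such that, at all late times,
\[
\Psi[w^p]\ge\Psi[U_\alpha^p]\ge\pa_x\ln U_{\alpha_1}+\epsilon_1 .
\]
This says that $\pa_t(\pa_xw-w\,\pa_x\ln U_{\alpha_1})\ge\epsilon_1\pa_tw$. Since $w\to\infty$ uniformly, $\alpha_1$ is admissible, a contradiction.

Thus $\bar\alpha=1$. Take an admissible $\alpha$ satisfying \eqref{eq:phi}. Then take $A$ so large that contacts with $A\phi$ occur only after $w/U_\alpha$ has become nondecreasing.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:3} and \ref{thm:1}}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $w_+$ be given by Lemma \ref{lem:upper} with $p_1=p$, and let $\tilde w\in\mathcal L$. For large $z$, consider each of $w_+$, $w$ and $\tilde w$ at the time when its value at $N$ equals $z$. By \eqref{eq:cross} with $x=1$,
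\be\label{eq:sandwich}
w_+\le w\mbox{ on }[x_0,1],\qquad w\le\tilde w\mbox{ on }[-1,1].
\ee
At height $z$, a self-similar blow-up with constant $\fa$ has the scale $(1+o(1))(\fa/z)^{1/\theta}$. So $\fa(\tilde w)\ge\fa(w_+)$, and
\[
\fa_0:=\inf_{\tilde w\in\mathcal L}\fa(\tilde w)>0 .
\]
Let $w(1,t_z)=z$ and $\lda_z=(\fa_0/z)^{1/\theta}$. Let $v_z(y)$ be the value of $w(t_z)/z$ at distance $\lda_zy$ from $N$. By \eqref{eq:sandwich}, as $z\to\infty$,
\be\label{eq:vz}
f(C_1y)-o(1)\le v_z(y)\le f(y)+o(1)\jb y^{-\kappa}.
\ee
The lower bound is locally uniform, and the upper bound is uniform.

Suppose that $\sup(f-v_z)_+\to0$ along a sequence $z\to\infty$. Then $\mathcal D(w(t_z);z,N,\lda_z)\to0$ along this sequence, and the theorem follows from Proposition \ref{prop:stab}.

Suppose not. Since $v_z$ is nonincreasing, there are $\delta_0,\delta_1,R>0$ such that, for every large $z$,
\be\label{eq:gap}
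v_z\le f-\delta_0\quad\mbox{on an interval of length $\delta_1$ contained in }[0,R].
\ee
We shall construct an element of $\mathcal L$ whose constant is smaller than $\fa_0$.

Fix $\epsilon_1>0$, small in terms of $\delta_0$. Consider $\tilde w\in\mathcal L$ with $\fa(\tilde w)\le(1+\epsilon_1)\fa_0$. Let $\tilde T$ be its blow-up time. For $\tilde t<\tilde T$, let $\tilde\lda=\tilde\lda(\tilde t)$ be its scale, and let $\tilde A=\fa(\tilde w)\tilde\lda^{-\theta}$. Below, $C$ and $y_0$ do not depend on $\tilde w$. The symbol $o(1)$ refers to $\tilde t\to\tilde T$ with $\tilde w$ fixed.

\emph{Step 1. There is $y_0\in(0,1]$ such that, for $\tilde t$ close to $\tilde T$,}
\be\label{eq:strict}
\pa_xw-\pa_x\tilde w\ge C^{-1}\tilde A\tilde\lda^{-2}\quad\mbox{at all contacts $(x,t,\tilde t)$ with }d\le y_0\tilde\lda .
\ee
Here $d=\arccos x$. Let $z=w(1,t)$. By \eqref{eq:cross}, $z\ge(1-o(1))\tilde A$.

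Choose $y_0$ so small that the lower bound in \eqref{eq:vz} has the following consequence. When $w$ has height $(1+\epsilon_1)\tilde A$ at $N$, it exceeds $(1+\epsilon_1/2)\tilde A$ on $\{d\le y_0\tilde\lda\}$. At our contact, $w\le(1+o(1))\tilde A$. Hence $z\le(1+\epsilon_1)\tilde A$, and $\lda_z/\tilde\lda=1+O(\epsilon_1)$.

By \eqref{eq:gap} and \eqref{eq:ss}, we have $\tilde w(\tilde t)-w(t)\ge\delta_0\tilde A/2$ on an interval of distances of length at least $\delta_1\tilde\lda/2$, contained in $[0,2R\tilde\lda]$. By \eqref{eq:cross}, this interval lies farther from $N$ than the contact point, and at $x$ we have
\[
\mathsf M_+(w^p)\ge\mathsf M_+(\tilde w^p),\qquad\mathsf M_-(w^p)\le\mathsf M_-(\tilde w^p)-C^{-1}\tilde A^p\tilde\lda^2 .
\]
By \eqref{eq:ss} and the inequality $p\kappa>2$,
\[
\mathsf M_+(\tilde w^p)\ge C^{-1}\tilde A^p,\qquad(1-x)\mathsf M_+(\tilde w^p)+(1+x)\mathsf M_-(\tilde w^p)\le C\tilde A^p\tilde\lda^2 .
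\]
The derivative of \eqref{eq:Psi} with respect to $\mathsf M_-$ is $-b\mathsf M_+/((1-x)\mathsf M_++(1+x)\mathsf M_-)^2$. Therefore
\[
\Psi[w^p]-\Psi[\tilde w^p]\ge C^{-1}\tilde\lda^{-2}.
\]
This estimate also applies to the earlier contacts at the same $x$ whose common value is at least half of the present one. Their scales lie between $\tilde\lda$ and $C\tilde\lda$. Integrating \eqref{eq:vertical} over these contacts proves \eqref{eq:strict}.

\emph{Step 2. A better barrier.} Fix $\varphi$ as in Proposition \ref{prop:lin}, supported in $[0,y_0/2]$. For small $\epsilon>0$, let $\hat w$ be the solution with initial value
\[
\hat w_0(x)=\tilde w\big(x,\hat t(x)\big),\qquad\hat t(x)=\tilde t+\epsilon\nu(\tilde T-\tilde t)\,\varphi(d/\tilde\lda).
\]
We have $\nu(\tilde T-\tilde t)=\tilde A^{1-p}\tilde\lda^{-2}$, and $\pa_t\tilde w\le C\tilde A^p\tilde\lda^2$ at the times $\hat t(x)$. So
\[
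0\le\pa_x\hat w_0-(\pa_x\tilde w)(x,\hat t(x))\le C\epsilon\tilde A\tilde\lda^{-2},
\]
and this difference vanishes for $d\ge y_0\tilde\lda/2$.

Every contact of $w$ with $\hat w_0$ is also a contact of $w$ with $\tilde w$, at the time $\hat t(x)$. By \eqref{eq:strict}, we have $\pa_xw\ge\pa_x\hat w_0$ at these contacts, provided that $\epsilon\le1/C$. Also $\hat w_0>w(0)$. By Lemma \ref{lem:cp}, $w$ is steeper than $\hat w$.

Let $y=d/\tilde\lda$. By \eqref{eq:ss} and the identity $\pa_\varsigma F(\cdot,0)=h$, in the norm with weight $\jb y^\kappa$,
\[
\hat w_0/\tilde A=F(y,\epsilon\varphi(y))+o(1)=f+\epsilon\varphi h+O(\epsilon^2)+o(1).
\]
By Proposition \ref{prop:stab}, $\hat w\in\mathcal L$. Recall that $\ell(\varphi h)>0$. By \eqref{eq:first}, we can fix $\epsilon>0$, independently of $\tilde w$, such that
\[
\ln\fa(\hat w)\le\ln\fa(\tilde w)-\tfrac12(\theta-c)\ell(\varphi h)\,\epsilon+o(1).
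\]
Now take $\fa(\tilde w)$ close enough to $\fa_0$, and then take $\tilde t$ close to $\tilde T$. We get $\fa(\hat w)<\fa_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Existence and the limit of the slope were proved in Section \ref{s:SS}.

The proof of Theorem \ref{thm:3} works for any profile. Apply it, with two different profiles, to the same solution. Its maximum $w(1,t)$ grows like $(T^*-t)^{-\theta/((p-1)\theta-2)}$, and this rate determines $\theta$. Then \eqref{eq:ivp} determines $f$. So the profile is unique.

Let $p_1>p_2$, with exponents $\theta_1$ and $\theta_2$. Take $w$ as in Theorem \ref{thm:3} for $p_2$, and take $w_+$ from Lemma \ref{lem:upper} for $p_1$. At equal heights $z$ we have $w_+\le w$ near $N$. Comparing the two scales gives $z^{-1/\theta_1}\le Cz^{-1/\theta_2}$ for all large $z$. Hence $\theta_1\le\theta_2$, so $\theta$ is nondecreasing in $m$.

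Finally, set $m_*=\sup\{m:\theta<n-2\}$. The stated bounds on $m_*$ follow from Lemma \ref{lem:examples}.
\end{proof}

\end{document}
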